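\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{{\sf Bl}}
\newcommand{\spe}{\operatorname{sp}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\atwo}{{\mathbb A}^2}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\ptwo}{{\mathbb P}^2}
\newcommand{\ga}{{\mathbb G}_a}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\Sm}{{\mathcal Sm}}
\newcommand{\modsim}{/{\sim}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
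\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remintro}[thmintro]{Remark}

\begin{document}

\title{\bf Proper schemes and rational surfaces \\ up to $\aone$-homotopy: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two principal theorems in the paper of Asok and Morel on algebraic $h$-cobordisms. The first identifies the field-valued points of the sheaf of $\aone$-connected components of a proper scheme with points modulo chains of affine lines. We derive it from a Newton polygon and Hensel's lemma.

The second says that a rational smooth proper surface over an algebraically closed field is determined, up to $\aone$-$h$-cobordism, by its $\aone$-fundamental sheaf of groups. We derive it from one type of cobordism, glued from two products, and one cup product. No $\aone$-fundamental group has to be computed.
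\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Connectedness and classification in $\aone$-homotopy theory}
\label{s:intro}

In this paper we return to the problem, posed by Asok and Morel in \cite{AM}, of classifying smooth proper varieties up to $\aone$-weak equivalence. Their work has two central results: a geometric criterion for $\aone$-connectedness, and the classification of rational surfaces. We reprove both, without using any result proved in \cite{AM}.

\subsubsection*{Connectedness: chains of affine lines}
Let $X$ be a scheme over a field $k$, and let $K/k$ be any field extension. Write $\sim$ for the equivalence relation on $X(K)$ generated by $g(0)\sim g(1)$, where $g$ runs over the $k$-morphisms $\aone_K\to X$. One calls $X$ {\em $\aone$-chain connected} if $X(L)\modsim$ is a single point for each finitely generated separable extension $L/k$. The following is \cite[Theorems 2 and 2.4.3]{AM}.

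\begin{thmintro}[see Theorem \ref{thm:components} and Corollary \ref{cor:connected}]
\label{thmintro:components}
Suppose $X$ is a proper scheme over an arbitrary field $k$. For each finitely generated separable extension $L/k$, the natural map
\[
X(L)\modsim\;\longrightarrow\;\pi_0^{\aone}(X)(L)
\]
is bijective. In particular, a smooth proper $k$-scheme is $\aone$-connected exactly when it is $\aone$-chain connected.
\end{thmintro}

The difficulty is injectivity. The strategy, due to Asok and Morel, is to map $X$ to an $\aone$-invariant sheaf that separates inequivalent points. They use the sheaf $U\mapsto X(k(U))\modsim$. Most of \cite[\S 6]{AM} is spent making this a functor, by means of a system of axioms, blow-ups, and resolution and factorization for two-dimensional schemes.

Balwe, Hogadi and Sawant \cite{BHS} gave a second proof. It iterates the functor of chain connected components and analyzes ``ghost homotopies,'' again resolving rational maps of surfaces. Cisinski and Kahn \cite{CK} deduced the smooth case from the computation of morphisms in the birational category by Kahn and Sujatha \cite[Theorem 6.6.3]{KS}. Maity \cite{Maity} extends that point of view to all proper schemes.

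We use a different sheaf. A section over $U$ records a class at {\em every} point of $U$, rather than at the generic point only, subject to continuity along formal arcs. Functoriality is then automatic, the sheaf axiom is Hensel's lemma, and $\aone$-invariance takes a few lines. The definition is modeled on Serre's cohomological invariants, in the form with a continuity condition used by Pirisi \cite{Pirisi}.

The only geometric input is that $\sim$ can be specialized. This fact is well known (see \cite[Introduction]{Kollar} and \cite[\S 6.2]{AM}) and is usually proved by blowing up a surface. We read it off from a Newton polygon, a familiar device in tropical geometry.

\subsubsection*{Classification: rational surfaces}
An {\em $\aone$-$h$-cobordism} is a smooth variety $W$ with a proper surjection $W\to\aone$ whose fibers $W_0$ and $W_1$ are smooth and include into $W$ by $\aone$-weak equivalences. Being {\em $\aone$-$h$-cobordant} is the equivalence relation generated by relating $W_0$ to $W_1$. For each $n\geq0$, let $S_n$ be the blow-up of $\ptwo$ at some fixed set of $n$ distinct $k$-points. The next statement combines \cite[Theorems 4 and 8 and Corollary 5.5.1]{AM}.

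\begin{thmintro}[see \S\ref{ss:classification} and Proposition \ref{prop:rational}]
\label{thmintro:surfaces}
Suppose $k$ is algebraically closed, of any characteristic. For rational smooth proper surfaces $X$ and $Y$ over $k$, the following are equivalent:
\begin{itemize}
\item[i)] $X$ and $Y$ are $\aone$-$h$-cobordant;
\item[ii)] $X$ and $Y$ are $\aone$-weakly equivalent;
\item[iii)] the sheaves of groups $\pi_1^{\aone}(X)$ and $\pi_1^{\aone}(Y)$ are isomorphic;
\item[iv)] $\Pic(X)$ and $\Pic(Y)$ are isometric for the intersection forms.
\end{itemize}
Each equivalence class contains exactly one of $\pone\times\pone,S_0,S_1,S_2,\ldots$. Moreover, every smooth proper $k$-scheme that is $\aone$-weakly equivalent to $X$ is $\aone$-$h$-cobordant to $X$.
\end{thmintro}

We keep two geometric ideas from \cite[\S 3]{AM}: deforming a transition function, and blowing up a moving point. We arrange both constructions so that the total space is a union of two products. Such a family is an $\aone$-$h$-cobordism by Mayer--Vietoris, and it can be blown up again to give a family of the same kind.

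To treat (iii), Asok and Morel compute the $\aone$-fundamental groups of all rational surfaces. This relies on the $\aone$-van Kampen theorem, strong $\aone$-invariance, and the description of $\pi_1^{\aone}(\pone)$ by Milnor--Witt K-theory \cite{MField}. We need none of these. Hopf's classical comparison between the second cohomology of a space and that of its fundamental group shows directly that $\pi_1^{\aone}(X)$ detects which divisors have square zero, and this suffices.

\begin{remintro}
The last sentence of Theorem \ref{thmintro:surfaces} is the assertion of \cite{AM} that the structure set $\mathscr S_{\aone}(X)$ is a point, where this set is understood to consist of the $\aone$-$h$-cobordism classes in the homotopy type of $X$. In \cite[Definition 5]{AM}, a weak equivalence to $X$ is also retained as part of the data. Read with these markings, the assertion is false (Example \ref{ex:marked}), so we prove it with the markings forgotten.
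\end{remintro}

\subsubsection*{Conventions and notation}
Statement numbers in \cite{AM} refer to the arXiv version. Sheaves are Nisnevich sheaves on the category $\Sm_k$ of smooth separated $k$-schemes of finite type, and spaces are simplicial sheaves. A $k$-scheme of finite type is identified with its functor of points. If $L/k$ is finitely generated and separable, then $\F(L)$ is the stalk of $\F$ at the generic point of a smooth variety with function field $L$. A sheaf $\F$ is {\em $\aone$-invariant} if $\F(U)\to\F(U\times\aone)$ is bijective for all $U\in\Sm_k$.

We use the following foundational facts from \cite{MV}.
\begin{itemize}
\item[({\bf H1})] For a sheaf of sets $X$, the map $X\to\pi_0^{\aone}(X)$ is an epimorphism \cite[\S 2 Corollary 3.22]{MV}.
\item[({\bf H2})] An $\aone$-invariant sheaf of sets $\F$ is $\aone$-local \cite[\S 2 Proposition 3.19]{MV}. Hence any morphism $X\to\F$ factors through $\pi_0^{\aone}(X)$.
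\item[({\bf H3})] If a smooth scheme is the union of open subschemes $A$ and $B$, it is the homotopy pushout of $A\leftarrow A\cap B\to B$ \cite[\S 3 Lemma 1.6]{MV}.
\end{itemize}

In \S\S\ref{s:cobordisms}--\ref{s:fundamental} the field $k$ is algebraically closed, points are $k$-points, and {\em rational surface} means rational smooth proper surface. We write $\FF_a={\mathbb P}(\O\oplus\O(a))$, $a\geq 0$, for the Hirzebruch surfaces. Every rational surface other than $\ptwo$ is obtained from some $\FF_a$ by a finite sequence of point blow-ups \cite[Chapter 12]{Badescu}.

\section{$\aone$-connected components of proper schemes}
\label{s:components}

In this section we prove Theorem \ref{thmintro:components}. We first reduce it to the existence of a suitable sheaf. Lemma \ref{lem:specialization} supplies the specialization maps needed to define that sheaf, and Proposition \ref{prop:sheaf} verifies its properties. Throughout, $k$ is any field and $X$ is a proper $k$-scheme.

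\subsection{The comparison theorem}

\begin{thm}
\label{thm:components}
For each finitely generated separable extension $L/k$, the map $X(L)\to\pi_0^{\aone}(X)(L)$ induces a bijection $X(L)\modsim\;\to\pi_0^{\aone}(X)(L)$.
\end{thm}

\begin{proof}
The map is surjective by ({\bf H1}). It is constant on equivalence classes, because a morphism $\aone_L\to X$ spreads out to $U\times\aone\to X$ for some smooth variety $U$ with function field $L$.

Proposition \ref{prop:sheaf} below gives an $\aone$-invariant sheaf $\F$ and a morphism $X\to\F$ such that the quotient map $X(L)\to X(L)\modsim$ factors through $\F(L)$. By ({\bf H2}), the quotient map then factors through $\pi_0^{\aone}(X)(L)$. This proves injectivity.
\end{proof}

\begin{cor}
\label{cor:connected}
A smooth proper $k$-scheme is $\aone$-connected exactly when it is $\aone$-chain connected.
\end{cor}

\begin{proof}
By the theorem, $X$ is $\aone$-chain connected exactly when $\pi_0^{\aone}(X)(L)$ is a point for all finitely generated separable $L/k$. This certainly holds if $X$ is $\aone$-connected. Conversely, an earlier lemma of Morel \cite[Lemma 6.1.3]{MStable}, quoted for the same purpose in \cite{AM}, says that any space whose $\pi_0^{\aone}$ is a point on all such fields is $\aone$-connected.
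\end{proof}

\subsection{Specialization and Newton polygons}

Let $K/k$ be any field extension. By properness, each point of $X(K(t))$ extends to a morphism $\pone_K\to X$. Thus $\sim$ is also generated by the relations $f(0)\sim f(\infty)$ for morphisms $f:\pone_K\to X$. Properness also gives a reduction map
\[
X(K((s)))=X(K[[s]])\longrightarrow X(K).
\]

\begin{lem}
\label{lem:specialization}
Reduction induces a map $\spe:X(K((s)))\modsim\;\to X(K)\modsim$.
\end{lem}

\begin{proof}
Given $f:\pone_{K((s))}\to X$, we must show that $f(0)$ and $f(\infty)$ have equivalent reductions. Let $Z\subset X$ be the closure of the image of the generic point, with its reduced structure. Chow's lemma gives a birational morphism $Z'\to Z$ with $Z'$ projective. The map $f$ lifts to $Z'$ at the generic point, hence everywhere. Since reduction commutes with $Z'\to X$, we may assume that $X$ is closed in ${\mathbb P}^n_k$.

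Write $f$ in homogeneous coordinates as
\[
F(t)=\sum_{j=0}^d a_jt^j,\qquad a_j\in K((s))^{n+1},\quad a_0\neq0,\quad a_d\neq0,
\]
so that $f(0)=[a_0]$ and $f(\infty)=[a_d]$. For $a_j\neq0$, let $v_j$ be the least $s$-adic valuation of a coordinate of $a_j$, and let $\bar a_j\in K^{n+1}\setminus0$ be the reduction of $s^{-v_j}a_j$. The reductions of $f(0)$ and $f(\infty)$ are $[\bar a_0]$ and $[\bar a_d]$.

Consider the lower convex hull of the points $(j,v_j)$. Its edges form a path from $j=0$ to $j=d$. Take an edge, with endpoints at $j=i$ and $j=l$, where $i<l$. There are $r,w\in\Q$ such that $v_j+rj\geq w$ for all $j$, with equality exactly for the points on this edge. For a suitable $N$, the vector $s^{-w}F(s^rt)$ therefore has entries in $K[[s^{1/N}]][t]$. Its reduction is
\[
G(t)=\sum_{(j,v_j)\text{ on the edge}}\bar a_jt^j=\bar a_it^i+\cdots+\bar a_lt^l.
\]
The homogeneous equations of $X$ have coefficients in $k$ and vanish on $F(t)$. They therefore vanish on $s^{-w}F(s^rt)$, and hence on $G(t)$. So $G$ defines a morphism $\pone_K\to X$ with values $[\bar a_i]$ at $0$ and $[\bar a_l]$ at $\infty$. Following the edges in order gives $[\bar a_0]\sim[\bar a_d]$.
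\end{proof}

\subsection{The sheaf of continuous labelings}

An {\em arc} in $U\in\Sm_k$ is a $k$-morphism $\gamma:\Spec K[[s]]\to U$, where $K/k$ is any field extension. It has a generic point $\gamma_\eta\in U(K((s)))$ and a special point $\gamma_0\in U(K)$.

\begin{defn}
A {\em labeling} $\lambda$ of $U$ assigns to each field extension $K/k$ and each $u\in U(K)$ a class $\lambda(u)\in X(K)\modsim$, compatibly with $k$-embeddings of fields. It is {\em continuous} if
\[
\spe(\lambda(\gamma_\eta))=\lambda(\gamma_0)\quad\text{for every arc }\gamma\text{ in }U.
\]
We write $\F(U)$ for the set of continuous labelings of $U$.
\end{defn}

A labeling is the same as an element of $\prod_{x\in U}X(\kappa(x))\modsim$, so $\F(U)$ is indeed a set. Points and arcs can be composed with any morphism $U'\to U$, which makes $\F$ a presheaf. A morphism $f:U\to X$ gives the continuous labeling $u\mapsto[f\circ u]$. This defines a morphism $X\to\F$.

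\begin{prop}
\label{prop:sheaf}
The presheaf $\F$ is an $\aone$-invariant sheaf. For each finitely generated separable $L/k$, the quotient map $X(L)\to X(L)\modsim$ factors through $X(L)\to\F(L)$.
\end{prop}

\begin{proof}
{\em Step 1: the sheaf axiom.} Let $\{V_i\to U\}$ be a Nisnevich cover, and let $\lambda_i\in\F(V_i)$ agree on the schemes $V_i\times_UV_j$. Any $u\in U(K)$ lifts to some $v\in V_i(K)$, and we are forced to put $\lambda(u)=\lambda_i(v)$. Two lifts define a $K$-point of some $V_i\times_UV_j$, so $\lambda$ is a well-defined labeling. By Hensel's lemma, each arc in $U$ lifts to some $V_i$. Hence $\lambda$ is continuous.

{\em Step 2: $\aone$-invariance.} Let $\lambda\in\F(U\times\aone)$ and $u\in U(K)$. Consider the $K(t)$-point $(u,t)$ of $U\times\aone$. Since $X$ is proper, its label is represented by the generic point of a morphism $g:\aone_K\to X$.

For $c\in K$, take the arc $\gamma=(u,c+s)$. Its generic point is the image of $(u,t)$ under the embedding $K(t)\to K((s))$, $t\mapsto c+s$. So $\lambda(\gamma_\eta)=[g(c+s)]$, and continuity gives
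\[
\lambda(u,c)=\spe[g(c+s)]=[g(c)]=[g(0)].
\]
This class is independent of $c$. Thus $\lambda$ is the pullback of its restriction to $U\times\{0\}$, and $\F(U)\to\F(U\times\aone)$ is surjective. It is injective because the projection has a section.

{\em Step 3.} Evaluating labelings at the generic point of a smooth model of $L$ gives a map $\F(L)\to X(L)\modsim$. Its composite with $X(L)\to\F(L)$ is the quotient map.
\end{proof}

\section{$\aone$-$h$-cobordisms between rational surfaces}
\label{s:cobordisms}

In this section we construct all the cobordisms needed for Theorem \ref{thmintro:surfaces}. Definition \ref{defn:elementary} singles out a class of families that is stable under a suitable blow-up. Proposition \ref{prop:moving} uses these families to move the center of a blow-up, and Theorem \ref{thm:normalform} follows by induction. From now on $k$ is algebraically closed.

\subsection{Elementary cobordisms}

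\begin{defn}
\label{defn:elementary}
A smooth proper family $W\to\aone$ of rational surfaces is {\em elementary} if it has an open cover $W=A\cup B$ with isomorphisms
\[
A\cong A'\times\aone,\qquad B\cong B'\times\aone
\]
over $\aone$, the first of which carries $A\cap B$ onto $O\times\aone$ for some open subset $O\subsetneq A'$. We write $\approx$ for the equivalence relation on isomorphism classes of rational surfaces generated by $W_0\approx W_1$ for elementary $W$.
\end{defn}

\begin{lem}
\label{lem:elementary}
Suppose $W\to\aone$ is elementary.
\begin{itemize}
\item[i)] The family $W$ is an $\aone$-$h$-cobordism.
\item[ii)] There are points $x_i\in W_i$, $i=0,1$, with $\Bl_{x_0}W_0\approx\Bl_{x_1}W_1$.
\end{itemize}
\end{lem}

\begin{proof}
Each of $A$, $B$ and $A\cap B$ is a product with $\aone$, so the inclusion of its fiber over $0$ or $1$ is an $\aone$-weak equivalence. Now (i) follows from ({\bf H3}).

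For (ii), choose $p\in A'\setminus O$. Then $\{p\}\times\aone\subset A$ is a section of $W\to\aone$ that misses $B$. The blow-up of $W$ along this section is smooth and proper over $\aone$, and its fibers are the blow-ups of the fibers of $W$ at the points of the section. It is the union of $(\Bl_pA')\times\aone$ and $B$, which still meet in $O\times\aone$. So it is elementary.
\end{proof}

\begin{ex}[{\em cf.} {\cite[Example 3.2.9]{AM}}]
\label{ex:hirzebruch}
We have $\FF_{a+2}\approx\FF_a$ for all $a\geq0$. Take two copies $A$ and $B$ of $\aone\times\pone\times\aone$, with coordinates $(z,w,t)$ and $(z',w',t)$. Glue them along $z\neq0$ and $z'\neq0$ by
\[
z'=z^{-1},\qquad w'=z^{a+2}w+tz.
\]
The result is a $\pone$-bundle over $\pone\times\aone$, and it is an elementary family with parameter $t$. Its fiber at $t=0$ is $\FF_{a+2}$. At $t=1$, use the new fiber coordinates
\[
u=\frac{w}{1+z^{a+1}w},\qquad u'=z'-\frac1{w'}.
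\]
These substitutions come from $SL_2(k[z])$ and $SL_2(k[z'])$ respectively. They turn the gluing into $u'=z^au$, so this fiber is $\FF_a$.
\end{ex}

\subsection{Normal forms for rational surfaces}

\begin{thm}
\label{thm:normalform}
Let $X$ and $Y$ be rational surfaces whose Picard groups have the same rank $\rho$. If $\rho\neq2$, then $X\approx Y$. If $\rho=2$, then $X\cong\FF_a$ and $Y\cong\FF_b$ for some $a$ and $b$, and $X\approx Y$ whenever $a\equiv b\pmod2$.
\end{thm}

The proof rests on the following result, which we establish afterwards.

\begin{prop}
\label{prop:moving}
For any points $x,y$ of a rational surface $X$, we have $\Bl_xX\approx\Bl_yX$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:normalform}]
If $\rho=1$, both surfaces are $\ptwo$. The case $\rho=2$ is Example \ref{ex:hirzebruch}.

Applying Lemma \ref{lem:elementary}(ii) and Proposition \ref{prop:moving} along a chain of elementary families, we see that the $\approx$-class of $\Bl_xX$ depends only on the $\approx$-class of $X$. A surface with $\rho=3$ is a one-point blow-up of some $\FF_a$, so it is equivalent to a one-point blow-up of $\FF_0$ or of $\FF_1$. The surface $S_2$ is a one-point blow-up of both. Hence all surfaces with $\rho=3$ are equivalent. A surface with $\rho>3$ is a one-point blow-up of a surface of rank $\rho-1$, and induction finishes the proof.
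\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:moving}}
We will move the point by a $\ga$-action that is defined near a complete curve containing its orbit. For $m\geq0$, let $N_m$ be the total space of $\O_{\pone}(-m)$. We present it as the quotient of $(\atwo\setminus0)\times\aone$ by $\gm$, where the coordinates $(z_0,z_1,v)$ have weights $(1,1,-m)$.

Call a closed curve $C$ in a surface {\em linear} if it has an open neighborhood isomorphic to $N_m\setminus\Sigma$, with $C$ corresponding to the zero section. Here $m\geq0$, and $\Sigma$ is a finite set of points off the zero section.

\begin{lem}
\label{lem:linear}
Let $X$ be a rational surface other than $\ptwo$. Then $X$ is covered by open subsets isomorphic to $\atwo$, and any two points of $X$ are joined by a chain of linear curves.
\end{lem}

\begin{proof}
The surface $\FF_a$ is covered by its four standard charts. Its fibers are linear with $m=0$, and a section of self-intersection $-a$ is linear with $m=a$. So the lemma holds for $\FF_a$, and it suffices to pass from $X$ to $\Bl_pX$.

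The blow-up of a chart $\atwo$ containing $p$ is $N_1$, with the exceptional curve $E$ as zero section. Thus $E$ is linear. Since $N_1$ is a union of two copies of $\atwo$, the first assertion also persists.

Next, the strict transform of a linear curve $C\subset N_m\setminus\Sigma$ is linear. If $p\notin C$, we remove $p$ from the neighborhood. If $p\in C$, let $\ell(z_0,z_1)$ be a nonzero linear form vanishing at $p$, and consider
\[
N_{m+1}\longrightarrow N_m,\qquad(z_0,z_1,v)\longmapsto(z_0,z_1,\ell v).
\]
This map identifies $N_{m+1}$ with the complement in $\Bl_pN_m$ of the strict transform of the fiber through $p$. The zero section corresponds to the strict transform of $C$. The preimage of $\Sigma$ is finite and misses the zero section, as required.

Finally, a chain of linear curves in $X$ lifts to one in $\Bl_pX$: take strict transforms, and insert $E$ wherever the chain passes through $p$.
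\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moving}]
For $X=\ptwo$ the two blow-ups are isomorphic. Otherwise, by Lemma \ref{lem:linear}, we may assume that $x$ and $y$ lie on a linear curve $C\subset N_m\setminus\Sigma\subset X$. After a linear change of $(z_0,z_1)$, we have $z_1\neq0$ at $x$, at $y$, and at all points of $\Sigma$. Let $\ga$ act on $N_m$ by
\[
t\cdot(z_0,z_1,v)=(z_0+ctz_1,\,z_1,\,v),
\]
with $c\in k$ chosen so that $1\cdot x=y$. The regular function $h=z_1^mv$ on $N_m$ is invariant. It vanishes on $C$ and at no point of $\Sigma$. Therefore
\[
U=N_m\setminus h^{-1}(h(\Sigma))
\]
is a $\ga$-stable open neighborhood of $C$ that is contained in $X$.

Let $\Gamma\subset C\times\aone$ be the graph of $t\mapsto t\cdot x$, and put $W=\Bl_\Gamma(X\times\aone)$. This is a smooth proper family with $W_0=\Bl_xX$ and $W_1=\Bl_yX$. It is covered by
\[
A=\Bl_\Gamma(U\times\aone)\quad\text{and}\quad B=(X\setminus C)\times\aone.
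\]
The automorphism $(u,t)\mapsto(t\cdot u,t)$ of $U\times\aone$ carries $\{x\}\times\aone$ to $\Gamma$ and preserves $(U\setminus C)\times\aone$. It gives an isomorphism $A\cong(\Bl_xU)\times\aone$ under which $A\cap B$ corresponds to $(U\setminus C)\times\aone$. So $W$ is elementary.
\end{proof}

\section{The $\aone$-fundamental group and the intersection form}
\label{s:fundamental}

In this section we finish the proof of Theorem \ref{thmintro:surfaces}. Proposition \ref{prop:isotropic} extracts from $\pi_1^{\aone}(X)$ enough of the intersection form to separate the normal forms of \S\ref{s:cobordisms}. The equivalence of (i)--(iv) then follows at once. We end with the structure set.

\subsection{Cup products on the classifying space}

For a space $\mathcal Y$ and an abelian sheaf $M$, the group $H^i(\mathcal Y,M)$ consists of the simplicial homotopy classes of maps $\mathcal Y\to K(M,i)$. Equivalently, it consists of the maps $\Z[\mathcal Y]\to M[i]$ in the derived category of sheaves \cite[\S 2.1]{MV}.

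Let $\K_n$ be the sheaf associated with Quillen's $K_n$, so that $\K_1=\gm$. We use the following standard facts.
\begin{itemize}
\item The functors $H^i(-,\K_n)$ on $\Sm_k$ agree with Zariski cohomology and are $\aone$-invariant (\cite[Theorem 8.3.1]{CTHK}, \cite[Corollary 6.5 and Proposition 8.6]{Rost}). So the spaces $K(\K_n,i)$ are $\aone$-local, and $H^i(-,\K_n)$ takes $\aone$-weak equivalences of spaces to isomorphisms.
\item For $U\in\Sm_k$ one has $H^n(U,\K_n)=CH^n(U)$, and the cup product agrees with the intersection product up to sign (\cite[\S 7 Theorem 5.19]{Quillen}, \cite{Grayson}).
\end{itemize}

Call a class in the Picard group of a surface {\em isotropic} if its self-intersection number is zero.

\begin{prop}
\label{prop:isotropic}
A rational surface $X$ is $\aone$-connected. The sheaf of groups $\pi=\pi_1^{\aone}(X)$ determines, up to isomorphism, the group $\Pic(X)$ together with its subset of isotropic classes.
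\end{prop}

\begin{proof}
By Lemma \ref{lem:linear} (or directly, for $\ptwo$), the surface $X$ is covered by copies of $\atwo$, and any two of its points are joined by a chain of rational curves. The second fact shows that $\deg:CH^2(X)\to\Z$ is an isomorphism. Each copy of $\atwo$ is $\aone$-contractible and so maps to a single point of $\pi_0^{\aone}(X)$, and any two copies share a $k$-point. By ({\bf H1}), $X$ is $\aone$-connected. In particular, the isomorphism class of $\pi$ does not depend on the base point.

Let $\mathcal X$ be an $\aone$-fibrant replacement of $X$, and let $q:\mathcal X\to B\pi$ be its first Postnikov section. On each stalk, $q$ is the map from a connected simplicial set to the classifying space of its fundamental group. It is therefore bijective on $H_0$ and $H_1$, and surjective on $H_2$ by Hopf's theorem. So the cone $D$ of $\Z[\mathcal X]\to\Z[B\pi]$ has no homology sheaves in degrees $\leq2$, and $\operatorname{Hom}(D,M[i])=0$ for $i\leq2$ and every abelian sheaf $M$. Consequently $q^*$ is bijective on $H^1(-,M)$ and injective on $H^2(-,M)$. We obtain
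\[
H^1(B\pi,\K_1)\cong\Pic(X),\qquad H^2(B\pi,\K_2)\hookrightarrow CH^2(X)\cong\Z.
\]
These maps respect products up to sign. Hence the isotropic classes are exactly those $\alpha\in H^1(B\pi,\K_1)$ with $\alpha\cup\alpha=0$ in $H^2(B\pi,\K_2)$. This description involves only $\pi$.
\end{proof}

\subsection{The classification}
\label{ss:classification}

\begin{proof}[Proof of the equivalence of {\rm(i)--(iv)} in Theorem \ref{thmintro:surfaces}]
Clearly (i) implies (ii), and (ii) implies (iii) because the base point is immaterial. Also (i) implies (iv). Indeed, an $\aone$-$h$-cobordism $W$ gives isomorphisms $\Pic(W_0)\cong\Pic(W)\cong\Pic(W_1)$, and intersection numbers are constant in the flat proper family $W\to\aone$.

Now assume (iii) or (iv). There is then an isomorphism $\Pic(X)\cong\Pic(Y)$ that matches the isotropic classes; in case (iii) this is Proposition \ref{prop:isotropic}. In particular, the two groups have the same rank $\rho$. If $\rho\neq2$, Theorem \ref{thm:normalform} gives $X\approx Y$.

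Suppose $\rho=2$, with $X\cong\FF_a$ and $Y\cong\FF_b$. The group $\Pic(\FF_a)$ has a basis consisting of a fiber $f$ and a section $e$ with $e^2=-a$, and
\[
(mf+ne)^2=n(2m-an).
\]
If $a$ is even, the isotropic classes $f$ and $e+\frac a2f$ generate the group. If $a$ is odd, every isotropic class has $n$ even, so these classes do not generate it. Hence $a\equiv b\pmod2$, and again $X\approx Y$. In both cases Lemma \ref{lem:elementary}(i) gives (i).
\end{proof}

The surface $S_n$ has Picard rank $n+1$, while $S_1=\FF_1$ and $\pone\times\pone=\FF_0$. Theorem \ref{thm:normalform} and the invariants just used therefore show that each class contains exactly one of $\pone\times\pone,S_0,S_1,\ldots$.

\subsection{The structure set}

The last sentence of Theorem \ref{thmintro:surfaces} follows from the implication (ii)$\Rightarrow$(i) and the next result. The argument with differential forms in its proof is due to Colliot-Th\'el\`ene; see \cite[Proposition 3.2]{FL}.

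\begin{prop}
\label{prop:rational}
A smooth proper $k$-scheme $Y$ that is $\aone$-weakly equivalent to a rational surface $X$ is itself a rational surface.
\end{prop}

\begin{proof}
We have $CH^n(Y)\cong CH^n(X)$ for all $n$. Taking $n=0$ shows that $Y$ is a variety. The dimension of a proper variety is the largest $n$ with $CH^n\neq0$, so $Y$ is a surface.

Put $L=k(Y)$. Since $Y$ is $\aone$-connected, Theorem \ref{thm:components} shows that the generic point $\eta\in Y(L)$ is equivalent to a point $y\in Y(k)$. Let $\omega$ be a global section of $(\Omega^2_{Y/k})^{\otimes2}$, and let $g:\pone_L\to Y$ be a $k$-morphism. The splitting
\[
\Omega^1_{\pone_L/k}\cong(\Omega^1_{L/k}\otimes_L\O)\oplus\O(-2)
\]
shows that $(\Omega^2_{\pone_L/k})^{\otimes2}$ is the direct sum of $(\Omega^2_{L/k})^{\otimes2}\otimes_L\O$ and line bundles of negative degree. So $g^*\omega$ is pulled back from $\Spec L$, and $g(0)^*\omega=g(\infty)^*\omega$. It follows that $\eta^*\omega=y^*\omega=0$, that is, $\omega=0$.

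Thus the second plurigenus $P_2(Y)$ vanishes, and so does $H^2(Y,\O)$ by Serre duality. The Picard scheme of $Y$ is then smooth, of dimension $h^1(Y,\O)$ \cite[Lecture 27]{Mumford}. Since $\Pic(Y)\cong\Pic(X)$ is finitely generated, this dimension is zero. Castelnuovo's criterion, valid in all characteristics \cite[Chapter 13]{Badescu}, says that a smooth proper surface with $P_2=h^1(\O)=0$ is rational.
\end{proof}

\begin{ex}
\label{ex:marked}
We show that markings cannot be retained. Fix an $\aone$-fibrant space $\mathcal X$. In \cite[Definition 5]{AM} one considers pairs $(Y,s)$, where $Y$ is smooth and proper and $s:Y\to\mathcal X$ is an $\aone$-weak equivalence. Two pairs are identified if their markings extend over an $\aone$-$h$-cobordism $W$.

The canonical bundle $\omega_W$ restricts to the canonical bundle of each end, since the ends have trivial normal bundles. So the class $(s^*)^{-1}(\omega_Y)\in H^1(\mathcal X,\gm)$ is an invariant of the equivalence class of $(Y,s)$.

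Now $\pone$ is $\aone$-weakly equivalent to $S^1\wedge\gm$ \cite[\S 3 Corollary 2.18]{MV}. Suspending the inversion of $\gm$ gives a self-equivalence $\iota$ of $\pone$. It acts by $-1$ on $\Pic(\pone)$, because this group is identified with the group of pointed maps $\gm\to\gm$. Take $Y=\pone\times\pone$, and let $s:Y\to\mathcal X$ be an $\aone$-fibrant replacement. The equivalence $\iota\times\mathrm{id}$ sends $\omega_Y=\O(-2,-2)$ to $\O(2,-2)$. Hence $s$ and a representative of $s\circ(\iota\times\mathrm{id})$ are inequivalent markings of $Y$.
\end{ex}

\end{document}
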